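\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
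\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}

\title[A short proof of Sato's boundedness theorem]
{A short proof of Sato's boundedness theorem for weak Fano threefolds
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sato proved that weak Fano threefolds of fixed Gorenstein index in
characteristic $p>5$ are bounded, provided that they have suitable complements
and satisfy some cohomological conditions. We give a short proof, which also
works over countable fields. A count of lattice points shows that an explicit
anti-pluricanonical map is birational. The threefolds are then realized
directly as log canonical models of the fibers of a smooth family, with
boundaries in a fixed polytope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{weak Fano} variety we mean a projective klt variety $X$ on which
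$-K_X$ is nef and big. Once the dimension is fixed and the singularities are
controlled, such varieties are expected to fall into finitely many families.

\begin{conj}[BAB conjecture]
Let $k$ be an algebraically closed field, $n\ge1$ and $\eps>0$. The
$n$-dimensional normal projective varieties $X$ over $k$ that carry an
effective $\Q$-divisor $B$ with $\mld(X,B)>\eps$ and $-(K_X+B)$ nef and big
are bounded.
\end{conj}

This is a theorem of Alexeev \cite{Ale} for surfaces and of Birkar \cite{Bir}
in characteristic zero.

For threefolds in characteristic $p>5$, Zhuang \cite{Zhu} obtained birational
boundedness under an assumption on Seshadri constants, and Das \cite{Das}
bounded the anticanonical volume in the presence of a klt complement with DCC
coefficients. A recent preprint of Jiang \cite{Jia}, which credits earlier work
of J.~Liu, treats the conjecture for threefolds when $p$ exceeds an unspecified
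absolute constant. The subject of this paper is the following theorem of Sato
\cite[Theorem A]{Sat}, which holds for every $p>5$.

\begin{thmA}[Theorem \ref{main}]\label{A}
Let $k$ be an algebraically closed field of characteristic $p>5$. Fix a DCC set
$I\subseteq[0,1]\cap\Q$, a number $\eps>0$ and integers $r,A>0$. Then the
$3$-dimensional projective log pairs $(X,\Delta)$ over $k$ with the following
properties form a bounded set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $-rK_X$ is Cartier, nef and big.
\item $K_X+\Delta\sim_\Q0$, $\mld(X,\Delta)>\eps$, and $\Delta$ has
coefficients in $I$.
\item $H^1(X,\sO_X(irK_X))=0$ for all $i\ge0$.
\item $H^2(X,\sO_X)=0$ and $h^2(X,\sO_X(rK_X))<A$.
\end{enumerate}
\end{thmA}

\begin{rem}
In \cite{Sat} it is also assumed that $k$ is uncountable and that
$h^2(X,\sO_X(irK_X))<A$ for $i=2,3$. We do not need these assumptions.
\end{rem}

Like Sato, we use Das's volume bound, the rationality of klt singularities and
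the minimal model program, and we pass through birational and log birational
boundedness. Each of the three stages becomes shorter. In particular, we
dispense with Seshadri constants, $F$-singularities, the non-vanishing and
abundance theorems for boundaries that are not big, the minimal model program
over imperfect fields, and $\Q$-factoriality in families. No result of
\cite{Sat} is assumed.

The first stage is an explicit birationality statement. Its bound does not
involve the volume.

\begin{thmA}[Theorem \ref{birational}]\label{B}
Let $X$ be a normal projective threefold with rational singularities over an
algebraically closed field. If $X$ satisfies \textup{(i)}, \textup{(iii)} and
\textup{(iv)}, then $|-130r^2(6A+7)K_X|$ defines a birational map.
\end{thmA}

Put $L=-rK_X$. Riemann--Roch gives at least about $m^3L^3/6$ sections of $mL$.
A count of lattice points shows that there are at most about half as many if
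$|mL|$ is not birational.

The rest of the proof is contained in the next criterion.

\begin{thmA}[Theorem \ref{criterion}]\label{C}
Let $k$ be as in Theorem \ref{A}. Fix integers $m,v>0$ and a rational number
$0<\eps\le1/2$. Then the $3$-dimensional projective log pairs $(X,\Delta)$ over
$k$ with the following properties form a bounded set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L=-mK_X$ is a nef Cartier divisor, $L^3\le v$, and $|L|$ defines a
birational map.
\item $K_X+\Delta\sim_\Q0$, $\mld(X,\Delta)\ge\eps$, and the non-zero
coefficients of $\Delta$ are at least $\eps$.
\item $H^1(X,\sO_X)=H^2(X,\sO_X)=0$.
\end{enumerate}
\end{thmA}

Let us sketch the argument. Since $L$ is Cartier, the exceptional divisors that
have to be bounded lie in the fixed part of the pullback of $|L|$. Their degree
is therefore at most $L^3$, and log birational boundedness follows. We obtain a
log smooth family with birational contractions $Z_t\dashrightarrow X$. The main
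obstacle in \cite{Sat} is to prove bigness on the generic fiber without
invariance of plurigenera. Here it follows from a numerical equivalence on a
\emph{single} closed fiber, because the fixed part has been included in the
family. We can then perturb the boundary by generators of the N\'eron--Severi
group so that $X$ itself becomes a log canonical model of $Z_t$. No separate
treatment of small modifications is needed.

Several of the ideas are borrowed. Comparing $h^0(mL)$ with the degree of the
image goes back to Matsusaka \cite{Mat} (see also \cite{LiM}), as does
Lemma \ref{finite}. Lemma \ref{count} uses the method of Newton--Okounkov
bodies \cite{LM,KK}; related upper bounds appear in \cite{KMa,YZ}. The
extraction of divisors in Section \ref{sec:log} follows
\cite[Proposition 2.36]{KM} and \cite{HMX}. Perturbing by generators of the
N\'eron--Severi group is the device of \cite[Lemma 7.2]{BCHM}; for related
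arguments in families see \cite{HX,JJZ} and \cite[Section 7]{Sat}. From
\cite{Sat} we take the use of (iii) and (iv) through duality, the lifting of
line bundles, and the plan of spreading out a finite polyhedral decomposition.
In particular, Theorem \ref{models} is a variant of results in
\cite[Section 6]{Sat}, with a shorter proof.

\section{Preliminaries}

\subsection{Notation and conventions}\label{notation}

\begin{enumerate}
\item Varieties are integral and are defined over algebraically closed fields.
A \emph{projective log pair} $(X,\Delta)$ consists of a normal projective
variety and an effective $\Q$-divisor. We write $a_E(X,\Delta)$ for log
discrepancies. Their infimum over all prime divisors $E$ over $X$, including
those on $X$, is $\mld(X,\Delta)$. We abbreviate $h^i(X,\sO_X(D))$ to $h^i(D)$.

\item Prime divisors are identified with their valuations. Let
$f\colon Z\dashrightarrow X$ be a birational map of normal projective
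varieties. The sum of the prime divisors on $Z$ that are not divisors on $X$ is
denoted by $\Exc(f)$. We call $f$ a \emph{birational contraction} if
$\Exc(f^{-1})=0$. For a $\Q$-Cartier divisor $D$ on $X$, we put
$f^*D=\sum_{E\subset Z}\operatorname{ord}_E(D)E$.

\item\label{crepant} If $K_X+\Delta\sim_\Q0$, the \emph{crepant transform} of
$\Delta$ on $Z$ is $P=\sum_{E\subset Z}(1-a_E(X,\Delta))E$. It is supported on
$f^{-1}_*\Delta+\Exc(f)$ and satisfies $K_Z+P\sim_\Q0$. The log discrepancies
of $(Z,P)$ and $(X,\Delta)$ agree.

\item\label{rings} Put $R(Z,D)=\bigoplus_{n\ge0}H^0(Z,\sO_Z(\lfloor nD\rfloor))$.
Suppose that $f$ is a birational contraction and $D'\sim_\Q f^*D+E$, where
$E\ge0$ is $f$-exceptional. Then $R(Z,D')$ and $R(X,D)$ have isomorphic $n$-th
Veronese subrings for sufficiently divisible $n$. Indeed, a rational function
is a section of $n(f^*D+E)$ if and only if it is a section of $nD$.

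\item\label{degree} We use the classical inequality $N+1\le\deg Y+\dim Y$ for a
non-degenerate variety $Y\subseteq\PP^N$.
\end{enumerate}

\subsection{Results from the literature}

In the first four theorems the ground field is algebraically closed of
characteristic $p>5$.

\begin{thm}[{\cite{Cut}}]\label{resolution}
Let $C$ be a proper closed subset of a projective threefold $Y$. There are a
birational morphism $\mu\colon Z\to Y$ from a smooth projective variety and a
reduced simple normal crossing \textup{(SNC)} divisor $B$ on $Z$ such that $\mu$
restricts to an open immersion $Z\setminus B\to Y\setminus C$.
\end{thm}

\begin{thm}[{\cite[Corollary 1.3]{ABL}, \cite{CR}}]\label{rational}
If $(X,\Delta)$ is a projective klt pair of dimension $3$, then $X$ has rational
singularities. Moreover, $h^i(Z,\sO_Z)=h^i(X,\sO_X)$ for all $i$ and all smooth
projective $Z$ birational to $X$.
\end{thm}

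\begin{thm}[{\cite[Theorem 1.3]{Das}}]\label{volume}
Let $I\subseteq[0,1)$ be a DCC set. Then $\vol(-K_X)$ is bounded above as
$(X,\Delta)$ ranges over the projective klt pairs of dimension $3$ such that
$K_X+\Delta\equiv0$, $-K_X$ is big, and $\Delta$ has coefficients in $I$.
\end{thm}

\begin{thm}[{\cite[Proposition 3.8, Theorems 1.2 and 1.4]{BW}}]\label{mmp}
Let $Z$ be a normal $\Q$-factorial projective threefold. Let $\cC$ be a rational
polytope of effective $\R$-divisors such that $(Z,\Theta)$ is klt for all
$\Theta\in\cC$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The set of $\Theta\in\cC$ with $K_Z+\Theta$ nef is a rational polytope.
\item If $\Theta\in\cC$ is big and $K_Z+\Theta$ is nef, then $K_Z+\Theta$ is
semiample.
\item Suppose that $\Theta\ge H$ for all $\Theta\in\cC$, where $H$ is a fixed
effective big $\Q$-divisor. Then there are finitely many birational contractions
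$\varphi_i\colon Z\dashrightarrow Y_i$ to $\Q$-factorial projective varieties
such that, whenever $\Theta\in\cC$ and $K_Z+\Theta$ is pseudo-effective, some
$\varphi_i$ is a log minimal model of $(Z,\Theta)$.
\end{enumerate}
\end{thm}

Part (2) is the base point free theorem combined with Kodaira's lemma.

\begin{thm}[{\cite{Kho}}]\label{sumset}
Let $S\subset\R^n$ be a finite set that contains $0$ and generates a lattice
$\Lambda$ of rank $n$. Normalize Lebesgue measure so that $\R^n/\Lambda$ has
volume $1$. If $S_l$ is the set of sums of $l$ elements of $S$, then $\#S_l/l^n$
converges to the volume of the convex hull of $S$.
\end{thm}

\subsection{Bounded families}\label{bounded}

A set $\cD$ of projective log pairs over $k$ is \emph{bounded} if there are a
projective morphism $\mathcal X\to T$ of schemes of finite type over $k$ and a
closed subset $\mathcal B\subseteq\mathcal X$ such that, for each
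$(X,\Delta)\in\cD$, the pair $(X,\Supp\Delta)$ is isomorphic to a closed fiber
of $(\mathcal X,\mathcal B)$. Recall that the reduced equidimensional subschemes
of $\PP^N$ of bounded degree have only finitely many Hilbert polynomials
\cite[Section 2]{Gro}.

\begin{lem}\label{sequences}
Let $\cD$ be a set of $3$-dimensional projective log pairs $(X,\Delta)$ with
$K_X+\Delta\sim_\Q0$ and with non-zero coefficients at least $\eps>0$. Suppose
that every sequence in $\cD$ has a subsequence whose members carry very ample
divisors of bounded degree. Then $\cD$ is bounded.
\end{lem}

\begin{proof}
On each $X$ choose a very ample $H$ with $H^3$ minimal. By assumption $H^3$ is
bounded on $\cD$, and hence so is $h^0(H)\le H^3+3$. Adjunction on a general
curve section gives $(K_X+2H)\cdot H^2\ge-2$. Thus
$\eps\,\Delta_{\mathrm{red}}\cdot H^2\le-K_X\cdot H^2\le2H^3+2$. So $X$ and
$\Delta_{\mathrm{red}}$ are parametrized by finitely many Hilbert schemes.
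\end{proof}

\subsection{Spreading out}\label{spreading}

A sequence $(t_j)$ of closed points of a $k$-variety $T$ is \emph{generic} if
each proper closed subset contains $t_j$ for only finitely many $j$. Any
sequence of closed points in a scheme of finite type over $k$ has a subsequence
that is generic in a subvariety: take a minimal closed subset containing $t_j$
for infinitely many $j$. Subsequences of a generic sequence are generic. If
$T'\to T$ is a dominant generically finite morphism of varieties, then all but
finitely many $t_j$ lift to $T'$, and the lifts form a generic sequence.

Let $\Omega$ be an algebraic closure of $k(T)$. A \emph{finite} collection of
projective $\Omega$-varieties, morphisms and divisors is defined over some such
$T'$. After shrinking $T'$ we may assume the following
\cite[\S\S8, 9 and 17.7]{EGA}.
\begin{itemize}
\item $T'$ is smooth, and the given varieties and prime divisors are flat over
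$T'$ with geometrically integral fibers.
\item Whichever of the following properties hold over $\Omega$ hold on every
closed fiber: smooth, normal, SNC, birational, open immersion, exceptional,
$\Q$-Cartier, very ample, semiample. The same goes for finitely many given
$\Q$-linear equivalences.
\end{itemize}
Intersection numbers are then the same on all fibers. To \emph{spread out} the
collection means to replace $T$ by $T'$ and the $t_j$ by their lifts, discarding
finitely many $j$. The fiber of an object $Z$ over $t\in T(k)$ is written $Z_t$,
and $Z_j$ stands for $Z_{t_j}$.

\section{Birational boundedness}\label{sec:bir}

In this section we prove Theorem \ref{B}. Let $X$ be a normal projective
threefold over an algebraically closed field $k$, let $L$ be a nef and big
Cartier divisor, and put $d=L^3\ge1$.

If $|mL|\ne\emptyset$, let $\Phi_m\colon X\dashrightarrow Y_m$ be the associated
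map onto its image. Let $W$ be the normalization of its graph, with projections
$\alpha\colon W\to X$ and $\beta\colon W\to Y_m$. Then
\begin{equation}\label{graph}
 m\alpha^*L\sim M+G,\qquad \sO_W(M)=\beta^*\sO(1),
\end{equation}
where $G$ is an effective Cartier divisor supported on the preimage of the base
locus. The morphism $\alpha$ is an open immersion on $W\setminus\Supp G$. Since
$M$ and $\alpha^*L$ are nef,
\begin{equation}\label{mixed}
 M^e\cdot(\alpha^*L)^{3-e}\le m^ed\qquad(0\le e\le3).
\end{equation}

\subsection{Upper bounds for the number of sections}

\begin{lem}[{cf.~\cite{Mat,LiM}}]\label{finite}
If $h^0(mL)>m^2d+2$, then $\dim Y_m=3$.
\end{lem}

\begin{proof}
Suppose that $e=\dim Y_m$ is $1$ or $2$. A general linear space of codimension
$e$ meets $Y_m$ in $\deg Y_m$ distinct general points. Hence $M^e$ is
represented by an effective cycle whose support is the union of $\deg Y_m$
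general fibers of $\beta$. By Kodaira's lemma, the nef Cartier divisor
$\alpha^*L$ is big on some component of each of these fibers. So each fiber
contributes at least $1$ to the left side of \eqref{mixed}. It follows that
$h^0(mL)\le\deg Y_m+e\le m^2d+2$.
\end{proof}

\begin{lem}\label{count}
If $\dim Y_a=3$ and $m$ is a positive multiple of $a$, then
\[
 h^0(mL)\le\frac{(m+3a)^3d}{6\deg\Phi_m},
 \qquad\text{where }\deg\Phi_m=[k(X):k(Y_m)].
\]
\end{lem}

\begin{proof}
Choose $s_0,\dots,s_3\in H^0(X,\sO_X(aL))$ such that the functions $x_i=s_i/s_0$
$(i=1,2,3)$ are algebraically independent. Sending a polynomial to its
lexicographically smallest exponent defines a valuation of $k(x_1,x_2,x_3)$
with value group $\Z^3$ and residue field $k$. Extend it to a valuation $\nu$ of
the finite extension $k(X)$. The value group of $\nu$ contains $\Z^3$ with
finite index, so we regard it as a subgroup of $\Q^3$. The residue field is
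finite over $k$, hence equal to $k$. Consequently
$\dim U=\#\nu(U\setminus0)$ for every finite-dimensional $k$-subspace
$U\subset k(X)$.

Put $q=m/a$ and $V=s_0^{-q}H^0(X,\sO_X(mL))\subset k(X)$. Let
$S=\nu(V\setminus0)$, and let $\Pi$ be the convex hull of $S$. The space $V$
contains every monomial of degree at most $q$ in the $x_i$. Therefore $0\in S$,
the lattice $\Lambda$ generated by $S$ contains $\Z^3$, and
$[0,1]^3\subseteq(3/q)\Pi$. Normalize volumes so that $\vol(\R^3/\Lambda)=1$.

Every class in $\R^3/\Lambda$ has a representative $u\in[0,1]^3$. It therefore
has at least $\#S$ representatives in $\Pi+[0,1]^3$, namely the points of $S+u$.
Thus
\[
 h^0(mL)=\#S\le\vol(\Pi+[0,1]^3)\le(1+3/q)^3\vol(\Pi).
\]
On the other hand, the degree $l$ part of the homogeneous coordinate ring of
$Y_m$ is the span $V^l$ of the products of $l$ elements of $V$. Its set of
values contains all sums of $l$ elements of $S$. Theorem \ref{sumset} and
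\eqref{mixed} give
\[
 \vol(\Pi)\le\lim_{l\to\infty}\frac{\dim V^l}{l^3}
 =\frac{\deg Y_m}{6}=\frac{M^3}{6\deg\Phi_m}\le\frac{m^3d}{6\deg\Phi_m}.
\]
The lemma follows by combining the two estimates.
\end{proof}

\subsection{Anti-pluricanonical maps}

\begin{thm}[Theorem \ref{B}]\label{birational}
Suppose that $X$ has rational singularities and that $L=-rK_X$ is a nef and big
Cartier divisor. Assume that $h^1(-iL)=0$ for all $i\ge0$, that
$h^2(X,\sO_X)=0$, and that $h^2(-L)<A$. Put $b=r(6A+7)$. Then $\Phi_{130b}$ is
birational.
\end{thm}

\begin{proof}
\textbf{Step 1.} We first show that
\begin{equation}\label{lower}
 h^0(mL)\ge(m-b)^3d/6\qquad\text{for all }m\ge b.
\end{equation}
Since $K_X\cdot L^2=-d/r<0$, we have $h^3(X,\sO_X)=h^0(K_X)=0$, and so
$\chi(\sO_X)=1$. By Riemann--Roch on a resolution, there is $c\in\Q$ such that
\[
 Q(i):=-\chi(\sO_X(-iL))=\frac d6i^3-\frac d{4r}i^2+ci-1.
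\]
As $h^0(-L)=0$, we have $Q(1)\ge-h^2(-L)>-A$. Hence $c>1-A-d/6$. Put $n=6A+6$.
For $i\ge n$, duality and the vanishing of $h^1(-iL)$ give
\[
 h^0(K_X+iL)=h^3(-iL)\ge Q(i)\ge\frac d6i^3-(A+1)di^2\ge\frac d6(i-n)^3.
\]
In particular, $K_X+(n+1)L$ has a non-zero section $s$. Given $m\ge b=r(n+1)$,
put $i=m-b+n+2$. Then
\[
 (K_X+iL)+(r-1)(K_X+(n+1)L)=mL.
\]
Multiplication by $s^{r-1}$ shows that $h^0(mL)\ge h^0(K_X+iL)$, which proves
\eqref{lower}.

\textbf{Step 2.} Put $a=10b$. By \eqref{lower},
$h^0(aL)\ge729b^3d/6>100b^2d+2$. Hence $\dim Y_a=3$ by Lemma \ref{finite}. For
$m=130b$, Lemma \ref{count} and \eqref{lower} now yield
\[
 \deg\Phi_m\le\Bigl(\frac{m+3a}{m-b}\Bigr)^3=\Bigl(\frac{160}{129}\Bigr)^3<2.
 \qedhere
\]
\end{proof}

\section{Log birational boundedness}\label{sec:log}

In this section we construct a log smooth family whose fibers contract onto the
given threefolds. From now on, $k$ is algebraically closed of characteristic
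$p>5$.

\begin{setting}\label{setting}
Fix integers $m,v>0$ and a rational number $0<\eps\le1/2$. We consider
$3$-dimensional projective log pairs $(X,\Delta)$ over $k$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $L=-mK_X$ is a nef Cartier divisor, $L^3\le v$, and $|L|$ defines a
birational map;
\item $K_X+\Delta\sim_\Q0$, $\mld(X,\Delta)\ge\eps$, and the non-zero
coefficients of $\Delta$ are at least $\eps$.
\end{enumerate}
\end{setting}

\begin{thm}\label{family}
Let $(X_j,\Delta_j)$ be a sequence of pairs as in Setting \ref{setting}. After
passing to a subsequence, there are a $k$-variety $T$ with a generic sequence
$(t_j)$, a smooth projective threefold $Z$ over $\Omega=\overline{k(T)}$, a
reduced SNC divisor $B$ and a big divisor $M$ on $Z$, all spread out over $T$,
and birational contractions $f_j\colon Z_j\dashrightarrow X_j$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
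\item $(f_j^{-1})_*\Delta_j+\Exc(f_j)$ is supported on $B_j$;
\item $mf_j^*\Delta_j\sim_\Q M_j+F_j$ for some effective divisor $F_j$ supported
on $B_j$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} We bound the images of the birational maps. Let $Y_j$ be the
image of $X_j$ under $|L_j|$, where $L_j=-mK_{X_j}$. As in \eqref{graph}, we have
morphisms $\alpha_j\colon W_j\to X_j$ and $\beta_j\colon W_j\to Y_j$ with
$\alpha_j^*L_j\sim M'_j+G_j$, where $M'_j$ is the pullback of a hyperplane. Let
$C_j\subset Y_j$ be the reduced support of the $2$-cycle
\[
 (\beta_j)_*\bigl(G_j+(\alpha_j^{-1})_*\Delta_j\bigr).
\]
Note that $G_j$ is integral and that $\Delta_j\sim_\Q L_j/m$ is $\Q$-Cartier.
By \eqref{mixed}, we have $\deg Y_j\le v$ and
\[
 \deg C_j\le(M'_j)^2\cdot G_j+\eps^{-1}(M'_j)^2\cdot\alpha_j^*\Delta_j
 \le v+v/\eps.
\]
Moreover, the linear span of $Y_j$ has dimension at most $v+2$. So the pairs
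$(Y_j,C_j)$ are parametrized by finitely many Hilbert schemes of $\PP^{v+2}$.

After passing to a subsequence, they are the fibers of one flat family over a
generic sequence $(t_j)$ in a variety $T$. Let $(Y,C)$ be its geometric generic
fiber. Then $Y$ is integral, because the $Y_j$ are, and $C$ is a proper closed
subset of $Y$. Take $\mu\colon Z\to Y$ and $B$ as in Theorem \ref{resolution},
let $M$ be the pullback of a hyperplane, and spread out. Let
$f_j\colon Z_j\dashrightarrow X_j$ be the induced birational maps.

\textbf{Step 2.} We verify (1) and (2). Let $E$ be a prime divisor on $Z_j$ that
is not a component of $B_j$. At the generic point of $E$, the morphism $\mu_j$
is an open immersion into $Y_j\setminus C_j$. The local ring of $Y_j$ at this
point is thus a discrete valuation ring, and $\beta_j$ is an isomorphism over
it. By the definition of $C_j$, it follows that $E$ is a divisor on $W_j$ that
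is a component of neither $G_j$ nor $(\alpha_j^{-1})_*\Delta_j$. Since
$\alpha_j$ is an open immersion outside $G_j$, the divisor $E$ lies on $X_j$ and
is not a component of $\Delta_j$. This proves (1). It also shows that the
pullback $F_j$ of $G_j$ under $Z_j\dashrightarrow W_j$ is supported on $B_j$,
which proves (2).

\textbf{Step 3.} We modify $Z$ so that the $f_j$ become birational contractions.
By (1) and (b), the crepant transform of $\Delta_j$ on $Z_j$ is at most
$(1-\eps)B_j$. Hence every prime divisor $E$ on $X_j$ satisfies
\begin{equation}\label{low}
 a_E(Z_j,(1-\eps)B_j)\le a_E(X_j,\Delta_j)\le1.
\end{equation}

We perform a sequence of blow-ups of $Z$, taking as boundary the reduced total
transform of $B$. Give each boundary component its log discrepancy with respect
to $(Z,(1-\eps)B)$ as weight. A \emph{crossing} is a connected component of the
intersection of two boundary components, and its weight is the sum of their
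weights. As long as the least weight $w$ of a crossing is at most $1$, blow up a
crossing of weight $w$. This crossing disappears and the new divisor has weight
$w$, so all new crossings have weight greater than $w$. All weights are positive
integer multiples of $\eps$, so the process stops.

We obtain an SNC pair $(Z',B')$ all of whose crossings have weight greater than
$1$. Spread it out. Then $Z'_j\to Z_j$ is the corresponding sequence of
blow-ups, with the same weights. Let $E$ be a divisor whose center on $Z'_j$ has
codimension $c\ge2$ and lies in exactly $s$ components of $B'_j$, of weights
$w_1,\dots,w_s$. The standard estimate for SNC pairs
\cite[Corollary 2.11]{Kol} gives
\[
 a_E(Z_j,(1-\eps)B_j)\ge w_1+\dots+w_s+(c-s)>1.
\]
By \eqref{low}, every prime divisor on $X_j$ is therefore a divisor on $Z'_j$.
Replace $(Z,B)$ by $(Z',B')$ and $M$ by its pullback. Since
$Z'\setminus B'=Z\setminus B$, Step 2 still applies.
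\end{proof}

\section{Finiteness of lc models}\label{sec:models}

In this section we show that finitely many families contain the log canonical
models of the closed fibers, as the boundary moves in a polytope.

\begin{thm}\label{models}
Let $T$ be a $k$-variety, $Z$ a smooth projective threefold over
$\Omega=\overline{k(T)}$, and $\cC$ a rational polytope of $\R$-divisors on $Z$.
Assume that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is an effective ample $\Q$-divisor $H$ such that $\Theta\ge H$ and
$(Z,\Theta)$ is klt for all $\Theta\in\cC$;
\item $K_Z+\Theta^0$ is big for some $\Theta^0\in\cC$.
\end{enumerate}
Then there is a finite set $\mathcal V$ of projective $\Omega$-varieties such
that the following holds after spreading out. If $t\in T(k)$, $\Theta\in\cC$ is
rational and $K_{Z_t}+\Theta_t$ is big, then
\[
 \Proj R(Z_t,K_{Z_t}+\Theta_t)\cong V_t\qquad\text{for some }V\in\mathcal V.
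\]
\end{thm}

\begin{proof}
\textbf{Step 1.} We first work over $\Omega$. Take
$\varphi_i\colon Z\dashrightarrow Y_i$ as in Theorem \ref{mmp}(3), and a common
resolution $\alpha\colon W\to Z$, $\beta_i\colon W\to Y_i$. For $\Theta\in\cC$,
put $N_i(\Theta)=(\varphi_i)_*(K_Z+\Theta)$ and write
\begin{equation}\label{decomposition}
 \alpha^*(K_Z+\Theta)=\beta_i^*N_i(\Theta)+E_i(\Theta).
\end{equation}
The divisor $E_i(\Theta)$ is $\beta_i$-exceptional, and $N_i$ and $E_i$ are
affine maps defined over $\Q$. The condition $E_i(\Theta)\ge0$ cuts out a
rational polytope, on which $(Y_i,(\varphi_i)_*\Theta)$ is klt. By
Theorem \ref{mmp}(1),
\[
 \cC_i=\{\Theta\in\cC\mid E_i(\Theta)\ge0\text{ and }N_i(\Theta)\text{ is nef}\}
\]
is a rational polytope. By the choice of the $\varphi_i$, the union
$\cE=\bigcup_i\cC_i$ is the set of $\Theta\in\cC$ with $K_Z+\Theta$
pseudo-effective.

For each vertex $\Xi$ of $\cC_i$, the divisor $N_i(\Xi)$ is semiample by
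Theorem \ref{mmp}(2). For a non-empty set $J$ of vertices of $\cC_i$, put
$N_{i,J}=\sum_{\Xi\in J}N_i(\Xi)$. If $N_{i,J}^3>0$, then a multiple of
$N_{i,J}$ is the pullback of a very ample divisor under a birational morphism
$Y_i\to V_{i,J}$ onto a normal projective variety. Let $\mathcal V$ be the set
of these $V_{i,J}$.

Spread out all these varieties, morphisms and pullback relations. At each of the
finitely many vertices, spread out also the relation \eqref{decomposition} and
the semiampleness of $N_i(\Xi)$.

\textbf{Step 2.} Fix $t\in T(k)$ and a rational point $\Theta\in\cC_i$. Write
$\Theta$ as a convex combination, with positive rational coefficients, of a set
$J$ of vertices of $\cC_i$. By linearity, \eqref{decomposition} holds on $W_t$
up to $\Q$-linear equivalence, $N_i(\Theta)_t$ is semiample, and $E_i(\Theta)_t$
is effective and exceptional over $(Y_i)_t$. By
\S\ref{notation}\,(\ref{rings}), the section rings of $K_{Z_t}+\Theta_t$ and
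$N_i(\Theta)_t$ have a common Veronese subring. Since
$N_i(\Theta)_t^3=N_i(\Theta)^3$, we obtain
\begin{equation}\label{volumes}
 \vol(K_{Z_t}+\Theta_t)=\vol(K_Z+\Theta).
\end{equation}
By continuity of volumes, \eqref{volumes} holds for all $\Theta\in\cE$.

Return to the rational point $\Theta$, and suppose that $K_{Z_t}+\Theta_t$ is
big. Then $N_{i,J}^3\ge N_i(\Theta)^3>0$. The semiample divisors $N_i(\Theta)_t$
and $(N_{i,J})_t$ have degree zero on the same curves, so they define the same
contraction. Hence $\Proj R(Z_t,K_{Z_t}+\Theta_t)\cong(V_{i,J})_t$.

\textbf{Step 3.} It remains to show that if $\Theta\in\cC$ and
$K_{Z_t}+\Theta_t$ is big, then $\Theta\in\cE$. Let $\sigma$ be the segment from
$\Theta^0$ to $\Theta$. By \eqref{volumes}, $K_{Z_t}+\Theta^0_t$ is big. Hence
$K_{Z_t}+\Theta'_t$ is big for all $\Theta'\in\sigma$. By \eqref{volumes} again,
$K_Z+\Theta'$ is big for all $\Theta'\in\sigma\cap\cE$. Since bigness is an open
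condition, $\sigma\cap\cE$ is open in $\sigma$. It is also closed and contains
$\Theta^0$, so it equals $\sigma$.
\end{proof}

\section{Boundedness of weak Fano threefolds}\label{sec:main}

In this section we compare divisor classes on the fibers of a smooth family, and
then prove Theorems \ref{C} and \ref{A}.

\subsection{Divisor classes on fibers}

\begin{lem}\label{NS}
Let $\mathcal Z\to T$ be a smooth projective morphism to a connected Noetherian
scheme, whose geometric fibers are connected threefolds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A line bundle on $\mathcal Z$ that is numerically trivial on one geometric
fiber is numerically trivial on all of them.
\item Suppose that $T$ is a smooth $k$-variety, and let $H_1,\dots,H_\rho$ be
line bundles on $\mathcal Z$ that span $N^1(Z)_\Q$, where $Z$ is the geometric
generic fiber. If $t\in T(k)$ and $H^1(Z_t,\sO_{Z_t})=H^2(Z_t,\sO_{Z_t})=0$,
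then the $(H_i)_t$ span $\Pic(Z_t)\otimes\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $H$ be ample on a smooth projective threefold. By the Hodge index
theorem, a divisor $D$ is numerically trivial if and only if
$D\cdot H^2=D^2\cdot H=0$ \cite[Theorem 9.6.3]{FGA}. These numbers are constant
in the family.

(2) Let $D$ be a line bundle on $Z_t$, and let $R$ be the completion of
$\sO_{T,t}$, which is a domain. Since $H^2(Z_t,\sO_{Z_t})=0$, the bundle $D$
lifts successively to all infinitesimal neighborhoods of $Z_t$. By
Grothendieck's existence theorem, it lifts to $\mathcal Z\times_T\Spec R$
\cite[Section 8.5]{FGA}. The space $N^1(Z)_\Q$ does not change under extension
of the algebraically closed ground field. So on the geometric generic fiber over
$R$, the lift is numerically equivalent to $\sum h_iH_i$ for some $h_i\in\Q$.
Applying (1) over $\Spec R$ gives $D\equiv\sum h_i(H_i)_t$. Finally,
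$H^1(Z_t,\sO_{Z_t})=0$ implies $\Pic^0(Z_t)=0$, so numerically trivial line
bundles on $Z_t$ are torsion \cite[Theorem 9.6.3]{FGA}.
\end{proof}

\subsection{Boundedness}

\begin{thm}[Theorem \ref{C}]\label{criterion}
The pairs $(X,\Delta)$ as in Setting \ref{setting} with
$H^1(X,\sO_X)=H^2(X,\sO_X)=0$ form a bounded set.
\end{thm}

\begin{proof}
We check the condition of Lemma \ref{sequences}. Take a sequence
$(X_j,\Delta_j)$ of such pairs and apply Theorem \ref{family}. Every divisor $D$
supported on $B_j$ is the fiber of a unique divisor $\widetilde D$ on $Z$
supported on $B$. Since $B$ has finitely many components, we may pass to a
subsequence and find a reduced divisor $S\le B$ with
\[
 S_j=\bigl((f_j^{-1})_*\Delta_j\bigr)_{\mathrm{red}}+\Exc(f_j)
 \qquad\text{for all }j.
\]
Let $P_j$ be the crepant transform of $\Delta_j$ on $Z_j$. Then
$K_{Z_j}+P_j\sim_\Q0$ and $P_j\le(1-\eps)S_j$.

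\textbf{Step 1.} We claim that $S$ is big and $K_Z+(1-\eps)S$ is
pseudo-effective. Fix one index $j$ and put $Q_j=mf_j^*\Delta_j$. This divisor
is supported on $S_j$. By Theorem \ref{family}(2) and Lemma \ref{NS}(1), we have
\[
 \widetilde Q_j\equiv M+\widetilde F_j
 \qquad\text{and}\qquad K_Z+\widetilde P_j\equiv0
\]
on $Z$. As $M$ is big and $\widetilde F_j\ge0$, the divisor $\widetilde Q_j$ is
big. It is supported on $S$, so $S$ is big. The second relation gives
$K_Z+(1-\eps)S\equiv(1-\eps)S-\widetilde P_j\ge0$.

\textbf{Step 2.} We choose a polytope that does not depend on $j$. Take
effective ample divisors $H_1,\dots,H_\rho$ spanning $N^1(Z)_\Q$, and put
$H=\sum H_i$. Since $S$ is big, there are an integer $n>0$ and an effective
divisor $N$ with
\begin{equation}\label{kodaira}
 nS\sim H+N.
\end{equation}
The pair $(Z,(1-\eps)S)$ is klt. Choose a rational number $0<c\le\eps/n$ so
small that $(Z,\Theta^0)$ is klt, where $\Theta^0=(1-\eps)S+cN+2cH$. Let
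\[
 \cC=\Bigl\{\,G+cN+\sum_{i=1}^\rho a_iH_i\ \Bigm|\
 0\le G\le(1-\eps)S,\quad \frac c2\le a_i\le2c\,\Bigr\}.
\]
This is a rational polytope containing $\Theta^0$, and
$(c/2)H\le\Theta\le\Theta^0$ for all $\Theta\in\cC$. By Step 1, $K_Z+\Theta^0$
is big. Hence Theorem \ref{models} applies and gives a finite set $\mathcal V$.
Spread out as in that theorem, including the $H_i$, the relation
\eqref{kodaira}, and a very ample divisor on each $V\in\mathcal V$.

\textbf{Step 3.} We show that each remaining $X_j$ is isomorphic to $V_j$ for
some $V\in\mathcal V$. Put
\[
 \Gamma_j=(f_j^{-1})_*\Delta_j+(1-\eps)\Exc(f_j),\qquad E_j=\Gamma_j-P_j.
\]
By Setting \ref{setting}(b), we have $\eps S_j\le\Gamma_j\le(1-\eps)S_j$, and
$E_j$ is effective and $f_j$-exceptional. Moreover,
$K_{Z_j}+\Gamma_j\sim_\Q E_j$.

Let $D$ be an ample $\Q$-Cartier divisor on $X_j$. By Theorem \ref{rational},
$H^1(Z_j,\sO_{Z_j})=H^2(Z_j,\sO_{Z_j})=0$. So Lemma \ref{NS}(2) gives
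$f_j^*D\sim_\Q\sum h_i(H_i)_j$ with $h_i\in\Q$. Replacing $D$ by a small
positive rational multiple, we may assume that $|h_i|\le c/2$ for all $i$. Since
$cn\le\eps$, the divisor
\[
 \Theta=(\widetilde\Gamma_j-cnS)+cN+\sum_{i=1}^\rho(c+h_i)H_i
\]
is a rational point of $\cC$. By \eqref{kodaira},
\[
 K_{Z_j}+\Theta_j\sim_\Q K_{Z_j}+\Gamma_j+\sum_{i=1}^\rho h_i(H_i)_j
 \sim_\Q f_j^*D+E_j.
\]
As $f_j$ is a birational contraction, \S\ref{notation}\,(\ref{rings}) shows that
$K_{Z_j}+\Theta_j$ is big and that
\[
 X_j=\Proj R(X_j,D)\cong\Proj R(Z_j,K_{Z_j}+\Theta_j).
\]
By Theorem \ref{models}, $X_j\cong V_j$ for some $V\in\mathcal V$. The $X_j$
therefore carry very ample divisors of bounded degree, and
Lemma \ref{sequences} completes the proof.
\end{proof}

\begin{thm}[Theorem \ref{A}]\label{main}
Fix a DCC set $I\subseteq[0,1]\cap\Q$, a number $\eps>0$ and integers $r,A>0$.
The $3$-dimensional projective log pairs over $k$ that satisfy conditions
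\textup{(i)--(iv)} of Theorem \ref{A} form a bounded set.
\end{thm}

\begin{proof}
Since $I$ satisfies the DCC, we may decrease $\eps$ so that it is rational, at
most $1/2$, and at most every non-zero element of $I$. Put $m=130r^2(6A+7)$.

Let $(X,\Delta)$ satisfy (i)--(iv). The pair is klt, so $X$ has rational
singularities by Theorem \ref{rational}. By Theorem \ref{birational}, the nef
Cartier divisor $-mK_X$ defines a birational map. Theorem \ref{volume}, applied
to $I\cap[0,1)$, gives an integer $v$ independent of $(X,\Delta)$ with
$(-mK_X)^3\le v$. Finally, $H^1(X,\sO_X)=0$ by (iii) with $i=0$, and
$H^2(X,\sO_X)=0$ by (iv). Theorem \ref{criterion} now applies.
\end{proof}

\end{document}
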